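\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\inn}[1]{\langle{#1}\rangle}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Out}{Out}
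\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\title[$G$-kernels on free group factors]{$G$-kernels on free group factors and obstruction realization for Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L40; Secondary 46L54, 20J06}

\begin{document}

\begin{abstract}
We realize every measurable 3-cohomology class of every second countable locally compact group, and every locally constant 3-cocycle of a closed permutation group, as the obstruction of a closed embedding into $\Out(L(\F_\infty))$.
For general Polish groups such a theorem fails in two ways.
The volume class of $\ell^p(\N;\R^3)$, $1\le p\le3$, is always realized on the AFD $\II_1$ factor, but it is realized on a full factor exactly when $p\le2$.
On $\ell^1$ there is a continuous 3-cocycle that is realized on no factor with separable predual.
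\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a Polish group and $M$ a factor with separable predual.
A homomorphism $\kappa\colon G\to\Out(M)$ is called a $G$-kernel if it has a Borel lift to $\Aut(M)$.
Following Sutherland \cite{Su80}, one attaches to $\kappa$ a class $\Ob(\kappa)\in\mathrm{H}^3(G;\T)$, which vanishes when $\kappa$ comes from an action.
We say that this class is \emph{realized} on $M$, and we study two questions.
\begin{enumerate}
\item Is there one full factor, preferably a free group factor, on which all classes of all locally compact groups are realized?
\item What remains true without local compactness? Does fullness then restrict the classes that occur?
\end{enumerate}

We begin with the first question.
On the AFD $\II_1$ factor $R$, all classes were realized by Jones \cite{Jo79} for discrete groups and by Wassermann \cite{Wa06} for compact groups.
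Bischoff and Karmakar \cite{BK24,BK26} obtained realizations on the AFD $\III_1$ factor from conformal nets, for tori and for simply connected compact Lie groups.
As for full factors, the case of discrete groups follows from the universality of $L(\F_\infty)$ for rigid tensor categories, due to Popa and Shlyakhtenko \cite{PS03} (see also \cite{BHP12}).
Marrakchi \cite{Ma25} treated compact connected abelian groups.
Nishihara \cite[Theorem A]{Ni26} then realized every class of every compact group on a full $\II_1$ factor, namely a Bernoulli crossed product by $\F_2$.
Our main theorem removes compactness from this result, includes groups that are not locally compact, and takes place on a free group factor.

\begin{mainthm}\label{mainA}
Let $G$ be a Polish group and $c\colon G^3\to\T$ a Borel 3-cocycle. Assume that either
\begin{enumerate}
\item $G$ is locally compact, or
\item $G$ is a closed subgroup of the group of all permutations of $\N$, and $c$ is locally constant.
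\end{enumerate}
Then there is a $G$-kernel $\kappa\colon G\to\Out(L(\F_\infty))$ with $\Ob(\kappa)=[c]$ that is a homeomorphism onto a closed subgroup.
\end{mainthm}

The construction in \cite{Wa06,Ni26} uses an infinite power of $G$, and so it needs the Haar measure to be finite.
We keep Wassermann's cochains but replace the crossed product by an operator-valued circular system \cite{Sh99}, for which an infinite measure is allowed.
For amenable groups, and in particular for compact groups, we can also reach finite rank.

\begin{mainthm}\label{mainB}
If $G$ is locally compact and amenable, then Theorem \ref{mainA} holds with any interpolated free group factor $L(\F_t)$, $1<t<\infty$, in place of $L(\F_\infty)$.
\end{mainthm}

According to the recent preprint \cite{OA26}, all the $L(\F_t)$, $1<t\le\infty$, are isomorphic.
Together with Theorem \ref{mainA}, this removes amenability from Theorem \ref{mainB}.
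None of our proofs uses \cite{OA26}.

We turn to the second question.
Theorem \ref{mainA} suggests that a class which is realized on some factor might always be realized on $L(\F_\infty)$, or at least on a full factor.
This is false.
For $1\le p\le3$, the additive group of $\ell^p(\N;\R^3)$ carries the continuous \emph{volume cocycle}
\[c_p(x,y,z)=\exp\Bigl(i\sum_n\det(x_n,y_n,z_n)\Bigr).\]

\begin{mainthm}\label{mainC}
For every $1\le p\le3$, the class $[c_p]$ is realized by a faithful kernel on $R$. Moreover, the following conditions are equivalent.
\begin{enumerate}
\item $[c_p]$ is realized by a faithful kernel on $L(\F_\infty)$;
\item $[c_p]$ is realized on some full factor, of any type;
\item $p\le2$.
\end{enumerate}
\end{mainthm}

The main step is that, for $p>2$, every continuous homomorphism from $\ell^p$ to the outer automorphism group of a full $\II_1$ factor tends to the identity along the unit vector basis.
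Finally, the realization problem can have a negative answer even when the factor is arbitrary.

\begin{mainthm}\label{mainD}
There is a bounded trilinear form $\omega$ on the real Banach space $\ell^1$ such that the class of the 3-cocycle $\exp(i\omega)$ is not realized on any factor with separable predual.
\end{mainthm}

By Theorem \ref{mainC}, the group $\ell^1$ does have faithful kernels on $R$ and on $L(\F_\infty)$, so the failure is caused by the class.
We do not obtain a description of the realizable classes of an arbitrary Polish group.
In particular, we do not know whether every class realized on a full factor is realized on $L(\F_\infty)$.

Section \ref{sec:prelim} collects the preliminaries.
Theorems \ref{mainA} and \ref{mainB} are proved in Section \ref{sec:free}, Theorem \ref{mainC} in Section \ref{sec:volume}, and Theorem \ref{mainD} in Section \ref{sec:never}.

\section{Preliminaries}\label{sec:prelim}

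\subsection{Notations}

Groups are Polish and von Neumann algebras have separable predual.
We give $\Aut(M)$ the $u$-topology, and actions are continuous.
A factor $M$ is \emph{full} if $\Int(M)$ is closed.
In that case $\Ad\colon\U(M)/\T\to\Int(M)$ is a homeomorphism, $\Out(M)$ is Polish, and every $G$-kernel is continuous, being a Borel homomorphism.
We do not require kernels to be faithful.
The trace of a $\II_1$ factor is denoted by $\tau$.

Cohomology is computed with everywhere defined Borel cochains.
For locally compact groups this is Moore's measurable cohomology \cite{Mo76}.
If $\alpha$ is a Borel lift of a $G$-kernel $\kappa$, there are Borel maps $u\colon G^2\to\U(M)$ and $c\colon G^3\to\T$ with
\begin{equation}\label{eq:kernel}
\alpha_g\circ\alpha_h=\Ad(u_{g,h})\circ\alpha_{gh},\qquad
\alpha_g(u_{h,k})u_{g,hk}=c(g,h,k)\,u_{g,h}u_{gh,k},
\end{equation}
and $\Ob(\kappa)=[c]$ by definition.

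An $n$-cochain $b$ with values in a $G$-module corresponds to the equivariant function
$\tilde b(p_0,\dots,p_n)=p_0\cdot b(p_0^{-1}p_1,\dots,p_{n-1}^{-1}p_n)$ on $G^{n+1}$.
The coboundary then becomes the alternating product $d$ over the faces.
Every cocycle is cohomologous to a normalized one, for which $\tilde b=1$ whenever two consecutive arguments agree.
Normalization preserves local constancy.
For any function $\beta$ on $G^{n+1}$ with $d\beta=1$, equivariant or not, and any maps $r,r'\colon G\to G$, put
\[\Pi(\beta;r,r')(p_1,\dots,p_n)=\prod_{i=1}^n\beta\bigl(r(p_1),\dots,r(p_i),r'(p_i),\dots,r'(p_n)\bigr)^{(-1)^i}.\]
The prism formula of simplicial homology reads
\begin{equation}\label{eq:prism}
d\,\Pi(\beta;r,r')=(r^*\beta)\,(r'^*\beta)^{-1}.
\end{equation}

\subsection{Reduction to finite factors}

The next two lemmas are standard.

\begin{lem}\label{lem:corner}
Let $M$ be a $\II_1$ factor and $\M=M\otimes\B(\ell^2)$.
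Then $\theta\mapsto\theta\otimes\id$ induces an isomorphism of topological groups $\Out(M)\cong\Aut(\M,\Tr)/\Int(\M)$.
It matches the $G$-kernels on $M$ with the trace-preserving $G$-kernels on $\M$, and it preserves obstructions.
\end{lem}
\begin{proof}
Let $p=1\otimes e_{11}$.
For $\alpha\in\Aut(\M,\Tr)$, choose a unitary $W$ with $W\alpha(p)W^*=p$.
The inverse map sends $\alpha$ to the restriction of $\Ad(W)\circ\alpha$ to $p\M p$.
It is continuous, because we can take $W\to1$ as $\alpha\to\id$.
Given $(\alpha,u)$ as in \eqref{eq:kernel}, choose $W_g$ for $\alpha_g$ in a Borel way.
Then $\Ad(W_g)\circ\alpha_g$ and $W_g\alpha_g(W_h)u_{g,h}W_{gh}^*$ satisfy \eqref{eq:kernel} with the same $c$, and they restrict to $p\M p$.
\end{proof}

\begin{lem}\label{lem:finite}
A class that is realized on a factor $N$ is realized on a $\II_1$ factor. If $N$ is full, this $\II_1$ factor can be chosen to be full.
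\end{lem}
\begin{proof}
Take a full $\III_1$ factor $Q$ whose $\tau$-invariant is the usual topology of $\R$ \cite{Co74}.
The continuous core $\M$ of $N\otimes Q$ is a $\II_\infty$ factor.
The canonical extension $\Aut(N\otimes Q)\to\Aut(\M,\Tr)$ is a continuous homomorphism that sends $\Ad u$ to $\Ad u$ (see \cite{FT01}).
Hence \eqref{eq:kernel} persists on $\M$, and Lemma \ref{lem:corner} applies.
If $N$ is full, then $N\otimes Q$ is full and its $\tau$-invariant is the usual topology \cite[Corollary B]{HMV19}.
These two properties imply that the core is full \cite[Corollary C]{Ma19}.
\end{proof}

\subsection{Kernels of abelian groups}

For an abelian group $G$ and a 3-cocycle $c$, set
\[\Omega_c(x_1,x_2,x_3)=\prod_{\pi\in\mathfrak{S}_3}c(x_{\pi(1)},x_{\pi(2)},x_{\pi(3)})^{\operatorname{sgn}\pi}.\]
This function equals $1$ if $c$ is the coboundary of any 2-cochain.

\begin{lem}\label{lem:hexagon}
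Let $\kappa$ be a kernel of an abelian group on $M$ with $\Ob(\kappa)=[c]$.
For $i=1,2,3$, let $\theta_i$ be any lift of $\kappa(x_i)$, and choose unitaries with $\theta_i\theta_j=\Ad(w_{ij})\theta_j\theta_i$ for $i<j$. Then
\[\theta_1(w_{23})\,w_{13}\,\theta_3(w_{12})=\Omega_c(x_1,x_2,x_3)\;w_{12}\,\theta_2(w_{13})\,w_{23}.\]
\end{lem}
\begin{proof}
Pulling back to $\Z^3$, we may assume that the $x_i$ are distinct and that $\theta_i=\alpha_{x_i}$ in \eqref{eq:kernel}.
The phases of the $w_{ij}$ do not matter, so take $w_{ij}=u_{x_i,x_j}u_{x_j,x_i}^*$.
Put $t_{ijk}=u_{x_i,x_j}u_{x_i+x_j,x_k}$ and $c_{ijk}=c(x_i,x_j,x_k)$.
Then $w_{ij}=t_{ijk}t_{jik}^*$ and $\theta_i(w_{jk})=c_{ijk}\overline{c_{ikj}}\,t_{ijk}t_{ikj}^*$.
The two products in the statement therefore equal $t_{123}t_{321}^*$ multiplied by $c_{123}\overline{c_{132}}c_{312}\overline{c_{321}}$ and by $c_{213}\overline{c_{231}}$, respectively.
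\end{proof}

\section{\texorpdfstring{$G$}{G}-kernels on free group factors}\label{sec:free}

\subsection{Circular systems}\label{sec:circular}

Let $(X,\mu)$ be a non-atomic $\sigma$-finite standard measure space with $\mu(X)\in\{1,\infty\}$, and let $A=L^\infty(X)$.
Let $\K\ne0$ be a separable Hilbert space.
Take two copies $\Hs_1,\Hs_2$ of $\K\oplus\overline{\K}$, and put
\[\Hs=\Hs_1\oplus\Hs_2,\qquad \mathcal F=\bigoplus_{n\ge0}L^2(X^{n+1};\Hs^{\otimes n}).\]
The algebra $A$ acts on $\mathcal F$ through the first variable.
Call a function on $X\times X$ \emph{admissible} if it is measurable, bounded, and supported in $Y\times Y$ for some $Y$ of finite measure.
An admissible $k\colon X\times X\to\Hs$ defines a creation operator
\[(\ell(k)f)(x,x_0,\dots,x_n)=k(x,x_0)\otimes f(x_0,\dots,x_n).\]
For an admissible $k\colon X\times X\to\K$, let $k^\dagger(x,y)=\overline{k(y,x)}\in\overline\K$.
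Viewing $k$ and $k^\dagger$ as $\Hs_m$-valued functions, we put $C_m(k)=\ell(k)+\ell(k^\dagger)^*$ for $m=1,2$. Then
\begin{equation}\label{eq:bimod}
a\,C_m(k)\,b=C_m((a\otimes b)k)\qquad(a,b\in A).
\end{equation}
Let $\M_m$ be the von Neumann algebra generated by $A$ and all the $C_m(k)$, and let $\M=\M_1\vee\M_2$.

This is a case of Shlyakhtenko's $A$-valued semicircular systems, and we use their basic properties \cite{Sh99}.
Compression to $L^2(X)$ is a faithful normal conditional expectation $E\colon\M\to A$, and $\Tr=\mu\circ E$ is a trace.
We have $L^2(\M)=\mathcal F$, where $A$ acts on the right through the last variable, and $\M=\M_1*_A\M_2$.
In particular, the trace-preserving expectations $E_m\colon\M\to\M_m$ satisfy $E_1E_2=E$.
The argument in the next lemma goes back to Voiculescu \cite{Vo90} and R\u adulescu \cite{Ra94}.

\begin{lem}\label{lem:circular}
\begin{enumerate}
\item If $\mu(X)=\infty$, then $\M$, $\M_1$ and $\M_2$ are isomorphic to $L(\F_\infty)\otimes\B(\ell^2)$.
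If $\mu(X)=1$ and $\K=\C$, then $\M\cong L(\F_5)$ and $\M_m\cong L(\F_3)$.
\item The $\M_m$-bimodule $L^2(\M)\ominus L^2(\M_m)$ is a multiple of the coarse bimodule.
\end{enumerate}
\end{lem}
\begin{proof}
(1): Partition $X$ into sets $X_i$ $(i\in I)$ of measure one, where $I=\{1\}$ or $I=\{1,2,\dots\}$.
Let $(\xi_r)_r$ be an orthonormal basis of $\K$.
By \eqref{eq:bimod}, $\M$ is generated by $A$ and the elements $C^{mr}_{ij}=C_m(1_{X_i\times X_j}\xi_r)$.
They form an $A$-valued circular family that is free over $A$.
The covariances of $C=C_{ij}^{mr}$ are $E(C^*aC)=\mu(a1_{X_i})1_{X_j}$ and $E(CaC^*)=\mu(a1_{X_j})1_{X_i}$.

Let $P$ be the tracial free product of the algebras $A_i=L^\infty(X_i)$ and of the algebras generated by circular elements $\zeta^{mr}_{ij}$.
Embed $A$ in $P\otimes\B(\ell^2(I))$ as $\bigoplus_iA_i\otimes e_{ii}$.
The elements $\zeta_{ij}^{mr}\otimes e_{ij}$ have the same $A$-valued $*$-moments as the $C_{ij}^{mr}$, since both are given by the same sums over non-crossing pairings.
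So we may identify $\M$ with the algebra that they generate together with $A$.
This settles the case $\mu(X)=1$.

Suppose that $I$ is infinite.
For $j\ge2$, take the polar decomposition $\zeta^{11}_{j1}=w_jb_j$, and put $w_1=1$.
By \cite{Vo90}, $w_j$ is unitary and $b_j$ is quarter-circular.
Since $w_j\otimes e_{j1}\in\M$, we have $\M\cong P_1\otimes\B(\ell^2)$.
Here $P_1$ is generated by the $b_j$, the $w_j^*A_jw_j$, and the elements $w_i^*\zeta_{ij}^{mr}w_j$ for all the circular elements not yet used.
Conjugating $A_j$ by $w_j$ and multiplying these remaining circular elements by $w_i^*$ and $w_j$ does not change their joint distribution with $\{w_j,b_j:j\ge2\}''$, from which they are free.
Hence $P_1$ is a free product of countably infinitely many diffuse abelian algebras, that is, $P_1\cong L(\F_\infty)$.
The same proof applies to $\M_m$.

(2): The $A$-bimodules $L^2(\M_m)\ominus L^2(A)=\bigoplus_{n\ge1}L^2(X^{n+1};\Hs_m^{\otimes n})$ are multiples of $L^2(X)\otimes L^2(X)$.
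Decomposing the amalgamated free product into words gives $L^2(\M)\ominus L^2(\M_m)\cong L^2(\M_m)\otimes_A\mathcal L\otimes_AL^2(\M_m)$, where $\mathcal L$ is again such a multiple.
\end{proof}

\subsection{Obstruction realization}

The following definition isolates the input of Wassermann's construction, as presented in \cite[Section 2.1]{Ni26}, and allows a multiplicity space.

\begin{defn}
A \emph{Wassermann datum} for a 3-cocycle $c\colon G^3\to\T$ consists of an action $\rho$ of $G$ on an abelian von Neumann algebra $A$, a separable Hilbert space $\K\neq0$, and Borel maps $u\colon G^2\to\U(A)$ and $v\colon G\to\U(A\otimes A\otimes\B(\K))$ such that
\begin{align}
\rho_g(u_{h,k})u_{g,hk}&=c(g,h,k)\,u_{g,h}u_{gh,k},\label{eq:W1}\\
v_g\rho_g(v_h)&=(u_{g,h}\otimes u_{g,h}^*\otimes1)\,v_{gh}\label{eq:W2}
\end{align}
for all $g,h,k\in G$.
Here $\rho$ acts diagonally on tensor powers of $A$, and trivially on $\B(\K)$.
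\end{defn}

\begin{thm}\label{thm:realization}
If $c$ has a Wassermann datum, then there is a $G$-kernel $\kappa$ on $L(\F_\infty)$ such that $\Ob(\kappa)=[c]$ and such that $\kappa(g_n)\to1$ implies $\rho_{g_n}\to\id$.
If moreover $\K=\C$, $A$ is diffuse, and $\rho$ preserves a faithful normal state, then the same holds on $L(\F_t)$ for every $1<t<\infty$.
\end{thm}
\begin{proof}
For the first assertion, replace $A$ by its continuous core (the Maharam extension), keeping $u$ and $v$.
In both cases we may then write $A=L^\infty(X,\mu)$, where $\mu$ is non-atomic and invariant, and $\mu(X)$ is $\infty$ or $1$, respectively.
Let $\M$ be as in Section \ref{sec:circular}.

Let $V_g(x,y)\in\U(\Hs)$ act as $v_g(x,y)$ on both copies of $\K$ and as $\overline{v_g(y,x)}$ on both copies of $\overline\K$.
Define a unitary on $\mathcal F$ by
\[(U_gf)(x_0,\dots,x_n)=\bigl(V_g(x_0,x_1)\otimes\dots\otimes V_g(x_{n-1},x_n)\bigr)(\rho_gf)(x_0,\dots,x_n).\]
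It satisfies $U_g\ell(k)U_g^*=\ell(V_g\rho_g(k))$. Hence $\alpha_g=\Ad U_g$ satisfies
\[\alpha_g(a)=\rho_g(a)\quad(a\in A),\qquad\alpha_g(C_m(k))=C_m(v_g\rho_g(k)).\]
So $\alpha\colon G\to\Aut(\M,\Tr)$ is a Borel map, and $\alpha_g(\M_m)=\M_m$.
By \eqref{eq:W2} and \eqref{eq:bimod},
\[\alpha_g\alpha_h(C_m(k))=C_m\bigl((u_{g,h}\otimes u_{g,h}^*)v_{gh}\rho_{gh}(k)\bigr)=u_{g,h}\,\alpha_{gh}(C_m(k))\,u_{g,h}^*.\]
Since $A$ is abelian, $\alpha_g\alpha_h=\Ad(u_{g,h})\alpha_{gh}$ holds on all of $\M$.
By \eqref{eq:W1}, the obstruction is $[c]$.
Lemmas \ref{lem:circular} and \ref{lem:corner} now give a kernel $\kappa$ on $L(\F_\infty)$ in the first case.
In the second case they give one on every amplification $L(\F_5)^s\cong L(\F_{1+4s^{-2}})$ \cite{Dy94,Ra94}.

For the last property we use a spectral gap argument in the style of Popa \cite{Po07}.
Suppose that $\kappa(g_n)\to1$.
By Lemma \ref{lem:corner}, there are $W_n\in\U(\M)$ with $\Ad(W_n)\alpha_{g_n}\to\id$.
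Fix a projection $0\ne q\in A$ of finite trace, and put $\xi_n=qW_n\rho_{g_n}(q)$. Then
\[\|\xi_n\|_2^2\to\mu(q),\qquad\|x\xi_n-\xi_n\alpha_{g_n}(x)\|_2\to0\quad(x\in q\M q).\]
Regard $q(L^2(\M)\ominus L^2(\M_m))\rho_{g_n}(q)$ as a bimodule over $q\M_mq$, with the right action given by $\alpha_{g_n}$.
By Lemma \ref{lem:circular}(2), it embeds in a multiple of the coarse bimodule.
The vectors $\xi_n-E_m(\xi_n)$ are asymptotically central there.
Since $q\M_mq$ is a non-amenable $\II_1$ factor, they tend to zero \cite{Co76}.
This holds for $m=1,2$, and so $\|\xi_n-E(\xi_n)\|_2\to0$.
Now $E(\xi_n)$ is a contraction in $A$ supported on $q\rho_{g_n}(q)$.
Therefore $\mu(q\rho_{g_n}(q))\ge\|E(\xi_n)\|_2^2\to\mu(q)$.
As $q$ was arbitrary, $\rho_{g_n}\to\id$.
\end{proof}

If $\rho\colon G\to\Aut(A)$ is a topological embedding, then so is $\kappa$.
Its image is then a Polish subgroup of a Polish group, and hence closed.
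It remains to construct data with this property.

\begin{proof}[Proof of Theorem \ref{mainA}]
(1): Let $A=L^\infty(G)$ with $(\rho_gf)(x)=f(xg)$. This action is a topological embedding.
Take $\K=\C$ and Wassermann's cochains
\[u_{g,h}(x)=c(x,g,h),\qquad v_g(x,y)=c(xy^{-1},y,g).\]
Then \eqref{eq:W1} is the cocycle identity at $(x,g,h,k)$, and \eqref{eq:W2} is the cocycle identity at $(xy^{-1},y,g,h)$.

(2): Assume that $c$ is normalized.
Choose a countable neighborhood basis $\mathcal V$ at $e$, consisting of open subgroups $V$ with $c|_{V^3}=1$.
Let $X$ be the countable set of all cosets $gV$ with $V\in\mathcal V$.
The action $(\rho_gf)(x)=f(g^{-1}x)$ on $A=\ell^\infty(X)$ is a topological embedding.
A choice of representatives for $V\backslash G$ gives a continuous left $V$-equivariant map $r_V\colon G\to V$.
For $x=gV$, put $r_x(p)=g\,r_V(g^{-1}p)$.
Then $r_x\colon G\to x$ is well defined, and $r_{gx}(gp)=g\,r_x(p)$ for all $g,p\in G$ and $x\in X$.

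Put $\beta_x=\Pi(\tilde c;\id,r_x)$.
Since $\tilde c=1$ on $x^4$, formula \eqref{eq:prism} gives $d\beta_x=\tilde c$.
The function $\beta_x$ is locally constant and equals $1$ at $(e,e,e)$. Hence the set
\[I(x,y)=\{w\in X:\beta_x=\beta_y\text{ on }w^3\}\]
is non-empty.
For $w\in I(x,y)$, the function $\gamma_{x,y,w}=\Pi(\beta_x\beta_y^{-1};\id,r_w)$ satisfies $d\gamma_{x,y,w}=\beta_x\beta_y^{-1}$.
Both $\beta$ and $\gamma$ are invariant under simultaneous left translation of their indices and arguments, and $I(gx,gy)=gI(x,y)$.

Let $\K_{x,y}=\ell^2(I(x,y)\times\N)$. Define $u_{g,h}(x)=\beta_x(e,g,gh)$ and
\[v_g(x,y)\colon\K_{g^{-1}x,g^{-1}y}\to\K_{x,y},\qquad\delta_{(g^{-1}w,n)}\mapsto\gamma_{x,y,w}(e,g)\,\delta_{(w,n)}.\]
Identify every $\K_{x,y}$ with one Hilbert space $\K$.
Then \eqref{eq:W1} is the identity $d\beta_x=\tilde c$ at $(e,g,gh,ghk)$, and \eqref{eq:W2} is the identity $d\gamma_{x,y,w}=\beta_x\beta_y^{-1}$ at $(e,g,gh)$.
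\end{proof}

\subsection{Amenable groups}

Let $G$ be locally compact and amenable.
Let $G\curvearrowright Y$ be the Gaussian action of the infinite multiple of the regular representation.
It preserves a non-atomic probability measure and is essentially free \cite{AEG94}.
It is a topological embedding, because its Koopman representation contains the regular one.

The orbit equivalence relation has a countable section \cite{FHM78}, on which it is hyperfinite \cite{CFW81}.
So, after discarding an invariant null set, the action is free and its orbit relation is an increasing union of Borel equivalence relations with Borel selectors $s_k\colon Y\to Y$, where $s_0=\id$.
Thus $s_k(y)\in Gy$, and for all $g$ and $y$ we have $s_k(gy)=s_k(y)$ for large $k$.
The next lemma is the familiar vanishing of the higher cohomology of hyperfinite relations.

\begin{lem}\label{lem:amenable}
Let $G$ act on an abelian von Neumann algebra $B$, and let $A=L^\infty(Y)\otimes B$.
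\begin{enumerate}
\item For $n\ge2$, every $n$-cocycle $b$ with values in $\U(B)$ is a coboundary in $\U(A)$.
\item Every Borel map $u\colon G^2\to\U(B)$ satisfying \eqref{eq:W1} is part of a Wassermann datum on $A$ with $\K=\C$.
\end{enumerate}
\end{lem}
\begin{proof}
(1): Assume that $b$ is normalized.
Define $r_k^y\colon G\to G$ by $r_k^y(p)^{-1}y=s_k(p^{-1}y)$.
Then $r_k^y(p)$ is jointly Borel in $(y,p)$, $r_0^y=\id$, and $r_k^{gy}(gp)=g\,r_k^y(p)$.
On a given finite subset of $G$, the map $r_k^y$ is constant for large $k$.
Since $n\ge2$ and $b$ is normalized, only finitely many factors of
\[h(p_1,\dots,p_n)(y)=\prod_{k\ge0}\Pi(\tilde b;r_k^y,r_{k+1}^y)(p_1,\dots,p_n)\]
differ from $1$.
So $h\colon G^n\to\U(A)$ is Borel and equivariant, and \eqref{eq:prism} telescopes to $dh=\tilde b$.

(2): Apply (1) to the 2-cocycle $u\otimes u^*$, and regard $L^\infty(Y)\otimes B\otimes B$ as the subalgebra $A\otimes B$ of $A\otimes A$.
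\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
Lemma \ref{lem:amenable}(1) with $B=\C$ gives $u\colon G^2\to\U(L^\infty(Y))$ satisfying \eqref{eq:W1}.
Part (2) extends it to a datum on $L^\infty(Y\times Y)$ with $\K=\C$.
Now apply the second assertion of Theorem \ref{thm:realization}.
\end{proof}

\section{The volume class}\label{sec:volume}

Write $\omega(x,y,z)=\sum_n\det(x_n,y_n,z_n)$, so that $\Omega_{c_p}=\exp(6i\omega)$.
Every kernel realizing $[c_p]$ is faithful.
Indeed, suppose that $\kappa(x)=1$.
Lemma \ref{lem:hexagon} with $\theta_1=\id$ and $w_{12}=w_{13}=1$ gives $\Omega_{c_p}(x,\cdot,\cdot)=1$, and so $x=0$.

\subsection{Realization}

\begin{prop}\label{prop:p2}
For $p\le2$, the class $[c_p]$ is realized on $L(\F_\infty)$.
\end{prop}
\begin{proof}
Give $X=(\R^3)^{\N}$ the standard Gaussian product measure.
By the Cameron--Martin theorem, $(\rho_xf)(\xi)=f(\xi+x)$ is an action of $\ell^2(\N;\R^3)$, and hence of $\ell^p(\N;\R^3)$, on $L^\infty(X)$. Put
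\[u_{x,y}(\xi)=\exp(i\omega(\xi,x,y)),\qquad v_x(\xi,\eta)=\exp(i\omega(\xi,\eta,x)).\]
Both series have independent centered terms with summable variances, so they converge almost everywhere.
Trilinearity gives \eqref{eq:W1}.
Since $\omega$ is alternating,
\[\omega(\xi+x,\eta+x,y)-\omega(\xi,\eta,y)=\omega(\xi,x,y)-\omega(\eta,x,y),\]
which is \eqref{eq:W2}. Theorem \ref{thm:realization} applies.
\end{proof}

On $R$ we will use an infinite tensor product, so we need a cochain on $\R^3$ that is very close to $1$ near the origin.
We take the flux of a periodic array of magnetic monopoles.
The link between monopoles and 3-cocycles of translations is classical \cite{Ja85}.

\begin{lem}\label{lem:monopole}
Let $\R^3$ act on $B=L^\infty(\R^3/\Z^3)$ by $(\rho_xf)(\xi)=f(\xi+x)$, and let $\tau$ be the Haar state.
There is a Borel map $u\colon\R^3\times\R^3\to\U(B)$ satisfying \eqref{eq:W1} for $c=\exp(\frac{\pi i}{3}\det)$, and a constant $C$, such that
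\[|1-\tau(u_{x,y})|\le C(|x|+|y|)^3\qquad\text{whenever }|x|+|y|\le\tfrac12.\]
\end{lem}
\begin{proof}
Let $\chi_k(\xi)=\exp(2\pi i\,k\cdot\xi)$.
For an oriented triangle $\Delta\subset\R^3$ with unit normal $\mathbf n$ and area measure $\sigma$, put
\[\Phi_\Delta=\sum_{k\in\Z^3\setminus\{0\}}\frac{k\cdot\mathbf n}{2\pi i|k|^2}\Bigl(\int_\Delta\chi_k\,d\sigma\Bigr)\chi_k.\]
Put $\Phi_\Delta=0$ if $\Delta$ is degenerate.
The Green function $\mathcal G=\sum_{k\ne0}(2\pi|k|)^{-2}\chi_k$ of the 3-torus satisfies $|\mathcal G(\eta)|\le C_0/\operatorname{dist}(\eta,\Z^3)$.
If $\Delta$ has diameter $D\le1/2$, this gives
\[\|\Phi_\Delta\|_2^2\le\sum_{k\ne0}\frac{|\int_\Delta\chi_k\,d\sigma|^2}{(2\pi|k|)^2}=\iint_{\Delta\times\Delta}\mathcal G(\eta-\eta')\,d\sigma(\eta)\,d\sigma(\eta')\le2\pi C_0D^3.\]
By subdivision, $\Phi_\Delta\in L^2$ for every $\Delta$.
This function is real, has mean zero, and satisfies $\Phi_{\Delta+x}=\rho_x(\Phi_\Delta)$.

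Let $\Sigma$ be the simplex $[0,x,x+y,x+y+z]$, and let $s$ be the sign of $\det(x,y,z)$.
The vector field $k\chi_k/(2\pi i|k|^2)$ has divergence $\chi_k$.
So the alternating sum of $\Phi$ over the faces of $\Sigma$ equals
\[s\sum_{k\ne0}\Bigl(\int_\Sigma\chi_k\Bigr)\chi_k=sN-\tfrac16\det(x,y,z),\qquad\text{where }N(\xi)=\#\bigl((\xi+\Sigma)\cap\Z^3\bigr).\]
Since $N$ is integer-valued, $u_{x,y}=\exp(-2\pi i\,\Phi_{[0,x,x+y]})$ satisfies \eqref{eq:W1}.
Finally, $|e^{it}-1-it|\le t^2/2$ gives $|1-\tau(u_{x,y})|\le2\pi^2\|\Phi_{[0,x,x+y]}\|_2^2$.
\end{proof}

\begin{prop}\label{prop:p3}
For $p\le3$, the class $[c_p]$ is realized on $R$.
\end{prop}
\begin{proof}
Rescale $\R^3$ in Lemma \ref{lem:monopole} so that the cocycle becomes $\exp(i\det)$.
By Lemma \ref{lem:amenable}(2), $u$ is part of a datum $(A,\rho,u,v)$ with $\K=\C$ and an invariant faithful normal state.
We apply Wassermann's construction to it.
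Let $U$ be the unitary implementing the shift in $A^{\otimes\Z}\rtimes\Z\cong R$.
Place $u_{x,y}$ in the tensor position $0$, and $v_x$ in the positions $0,1$.
Let $\beta_x$ be the automorphism given by $\rho_x$ on $A^{\otimes\Z}$ and by $\beta_x(U)=v_xU$.
By \eqref{eq:W2}, $\beta_x\beta_y(U)=u_{x,y}v_{x+y}Uu_{x,y}^*$.
Thus $(\beta,u)$ satisfies \eqref{eq:kernel} with $c=\exp(i\det)$.

For $x,y\in\ell^p(\N;\R^3)$, Lemma \ref{lem:monopole} gives $\sum_n|1-\tau(u_{x_n,y_n})|<\infty$.
Hence $\bigotimes_nu_{x_n,y_n}$ converges in $\|\cdot\|_2$ to a unitary in $R^{\otimes\N}\cong R$.
These unitaries and the automorphisms $\bigotimes_n\beta_{x_n}$ are pointwise limits of Borel maps, and they satisfy \eqref{eq:kernel} with the cocycle $c_p$.
\end{proof}

\subsection{Spectral gap}

Let $M$ be a full $\II_1$ factor, and let $P$ be the projection of $L^2(M)$ onto $\C1$.
For a finitely supported symmetric probability measure $\nu$ on $\U(M)$ and $\theta,\theta'\in\Aut(M)$, define a self-adjoint contraction on $L^2(M)$ by
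\[T_{\theta,\theta'}\,\xi=\int\theta(a)\,\xi\,\theta'(a)^*\,d\nu(a).\]
Its $k$-th power is the operator attached to $\nu^{*k}$.
Its norm depends only on the class of $\theta^{-1}\theta'$ in $\Out(M)$, and it does not change when $\theta$ and $\theta'$ are exchanged.

By Connes' spectral gap theorem \cite[Theorem 2.1]{Co76}, there are finitely many unitaries $a_i$ and a constant $C$ with $\|\xi-P\xi\|_2\le C\sum_i\|[a_i,\xi]\|_2$ for all $\xi\in L^2(M)$.
Fix $\delta\in(0,1)$ and a finite set $F\subset\U(M)$.
Take a symmetric probability measure of finite support that charges $F$ and the $a_i$, and has mass at least $3/4$ at $1$.
A high convolution power $\nu$ of it satisfies
\begin{equation}\label{eq:nu}
F\subset\supp\nu,\qquad\|T_{\id,\id}-P\|\le\delta,\qquad\text{every $T_{\theta,\theta'}$ is positive and invertible.}
\end{equation}

\begin{lem}\label{lem:gap}
Assume \eqref{eq:nu}.
\begin{enumerate}
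\item $\|T_{\theta,\theta'}\xi\|_2\le\|\xi\|_1+\delta\|\xi\|_2$ for all $\theta,\theta'$ and $\xi$.
\item If $\theta$ and $\theta'$ move each $a\in\supp\nu$ by at most $\delta^2/2$ in $\|\cdot\|_2$, then $\|T_{\theta,\theta'}-P\|\le5\delta$.
\item If $\|T_{\id,\theta_j}\|\to1$, then there are unitaries $w_j$ with $\|w_j\theta_j(a)w_j^*-a\|_2\to0$ for all $a\in F$.
\end{enumerate}
\end{lem}
\begin{proof}
(1): Let $\xi,\eta\in M$, and let $a,b$ be unitaries.
Write $\xi=|\xi^*|^{1/2}w|\xi|^{1/2}$ with $w$ unitary, and similarly for $\eta$.
The Cauchy--Schwarz inequality gives
\[|\tau(a\xi b^*\eta^*)|^2\le\tau(a|\xi^*|a^*|\eta^*|)\,\tau(b|\xi|b^*|\eta|).\]
Since $\|T_{\theta,\theta}-P\|\le\delta$ for every $\theta$, integration yields
\[|\inn{T_{\theta,\theta'}\xi,\eta}|\le\inn{T_{\theta,\theta}|\xi^*|,|\eta^*|}^{1/2}\inn{T_{\theta',\theta'}|\xi|,|\eta|}^{1/2}\le\|\xi\|_1\|\eta\|_1+\delta\|\xi\|_2\|\eta\|_2.\]

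(2): Cut a unit vector $\xi$ at the value $1/\delta$ of $|\xi|$.
This gives $\xi=\xi_0+\xi_1$ with $\|\xi_0\|_\infty\le1/\delta$, $\|\xi_1\|_1\le\delta$ and $\|\xi_i\|_2\le1$.
Each of $(T_{\theta,\theta'}-T_{\id,\id})\xi_0$, $(T_{\id,\id}-P)\xi_0$ and $P\xi_1$ has norm at most $\delta$.
By (1), $\|T_{\theta,\theta'}\xi_1\|_2\le2\delta$.

(3): By positivity, there are unit vectors $\xi_j$ with $\|a\xi_j-\xi_j\theta_j(a)\|_2\to0$ for $a\in\supp\nu$.
Applying (1) to $\nu^{*k}$ gives $1\le\liminf_j\|\xi_j\|_1+\delta^k$ for every $k$.
Hence $\||\xi_j|-1\|_2^2=2-2\|\xi_j\|_1\to0$.
Choose unitaries $w_j$ with $\xi_j=w_j|\xi_j|$.
\end{proof}

We need the perturbation series for the top eigenvalue, with explicit bounds.
Define polynomials $f_n$ in commuting variables $m_1,m_2,\dots$ by
\[f_0=1,\qquad f_n=-\sum_{k=1}^nm_k\sum_{n_0+\dots+n_k=n-k}f_{n_0}\cdots f_{n_k}.\]

\begin{lem}\label{lem:series}
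\begin{enumerate}
\item If the $m_k$ lie in a commutative unital normed algebra and $\|m_k\|\le r^k$, then $\|f_n\|\le(6r)^n$.
\item Let $S$ be a self-adjoint operator on $L^2(M)$ with $\|S\|\le1/6$, and let $m_k=\inn{S^k1,1}$. Then $\sum_nf_n=\|P+S\|^{-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1): The sums $s_N=\sum_{n\le N}\|f_n\|(6r)^{-n}$ satisfy $s_0=1$ and $s_N\le1+\sum_{k\ge1}6^{-k}s_{N-1}^{k+1}$.
By induction, $s_N\le3/2$.

(2): The last estimate with $r=1/6$ shows that $f=\sum_nf_n$ converges absolutely and lies in $[1/2,3/2]$.
The recursion gives $f=1-\sum_{k\ge1}m_kf^{k+1}$.
This says that $\xi=(1-fS)^{-1}1$ satisfies $fP\xi=1=\xi-fS\xi$.
So $1/f\ge2/3$ is an eigenvalue of $P+S$.
As $P$ has rank one, the rest of the spectrum of $P+S$ lies in $[-1/6,1/6]$.
\end{proof}

\subsection{Non-realization on full factors}

It is known that $\ell^p$ does not embed in the unitary group of a Hilbert space when $p>2$ (cf.\ \cite{AMM85}).
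A kernel need not lift to an action, so this does not apply to $\Out(M)$.
The series above will take the place of a positive definite function.

\begin{thm}\label{thm:lp}
Let $2<p<\infty$, let $M$ be a full $\II_1$ factor, and let $\kappa\colon\ell^p\to\Out(M)$ be a continuous homomorphism.
Then $\kappa(e_j)\to1$, where $(e_j)_j$ is the unit vector basis.
\end{thm}
\begin{proof}
Choose $q\in(2,p)$, then $\gamma\in(0,1)$ with $q(1-\gamma)>2$, and then $r\in(0,1/12]$ with $12^{1-\gamma}(6r)^\gamma\le1/2$.
Fix a finite set $F\subset\U(M)$, and take $\nu$ as in \eqref{eq:nu} with $\delta=r/5$.
The quotient map onto $\Out(M)$ is open, so we can choose lifts $\alpha_x$ of $\kappa(x)$ with $\alpha_0=\id$ and $\alpha_x\to\id$ as $x\to0$. Put
\[f(x)=\|T_{\id,\alpha_x}\|^{-1}.\]
This function is even, and $f\ge1=f(0)$.

\emph{Step 1: an expansion of $f$.}
By Lemma \ref{lem:gap}(2), there is a closed ball $W$ around $0$, of radius $t_0$ with $1/t_0\in\N$, such that
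\[T(y,x,y')\coloneqq T_{\alpha_y^{-1},\,\alpha_x\alpha_{y'}}\]
is within distance $r$ of $P$ for all $(y,x,y')\in W^3$.
Regard $m_k=\inn{(T-P)^k1,1}$, and hence $f_n$, as functions on $W^3$. Lemma \ref{lem:series} gives
\begin{equation}\label{eq:expansion}
f(y+x+y')=\sum_nf_n(y,x,y'),\qquad|f_n|\le(6r)^n.
\end{equation}

Consider the functions on $W^3$ of the form
\[\phi(y,x,y')=\inn{\xi(y),S(x)\eta(y')},\]
where $\xi,\eta$ are bounded maps into a Hilbert space and $S$ is a bounded operator-valued map.
Let $\|\phi\|_h$ be the infimum of $\sup\|\xi\|\cdot\sup\|S\|\cdot\sup\|\eta\|$ over all such representations.
Direct sums and tensor products show that these functions form a unital normed algebra. The function
\[Z_k(y,x,y')\coloneqq\inn{T(y,x,y')^k1,1}=\int\inn{\alpha_y^{-1}(a),\alpha_x(\alpha_{y'}(a))}\,d\nu^{*k}(a)\]
has $\|Z_k\|_h\le1$.
Expanding $(T-P)^k$ writes $m_k$ as a signed sum of $2^k$ products of such functions.
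So $\|m_k\|_h\le2^k$, and Lemma \ref{lem:series}(1) gives
\begin{equation}\label{eq:hnorm}
\|f_n\|_h\le12^n.
\end{equation}
Also, $Z_k(y,x,0)\to Z_k(0,x,0)$ uniformly in $x$ as $y\to0$.
Since $f_n$ is a polynomial in the $Z_k$ and \eqref{eq:expansion} converges uniformly, we get
\begin{equation}\label{eq:unif}
\lim_{y\to0}\,\sup_{x\in W}|f(y+x)-f(x)|=0.
\end{equation}

\emph{Step 2: averaging over signs.}
Let $N$ be a large integer, and put $s=t_0/(2N)$ and $L=\lceil N^q\rceil$.
Then $sL^{1/p}\to0$ as $N\to\infty$.
Let $J$ be any set of $L$ indices.
Take independent uniform random signs $\varepsilon_j,\varepsilon'_j$ $(j\in J)$, and put
\[y=s\sum_{j\in J}\varepsilon_je_j,\qquad y'=s\sum_{j\in J}\varepsilon_j'e_j.\]
These vectors lie in $W$ for large $N$.
For $\phi$ as in Step 1 and arbitrary points $x_j\in W$, we have
\[\E[\varepsilon_j\varepsilon_j'\phi(y,x_j,y')]=\inn{\E[\varepsilon_j\xi(y)],\,S(x_j)\E[\varepsilon_j'\eta(y')]}.\]
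By the Cauchy--Schwarz and Bessel inequalities, the absolute values of these numbers have sum at most $\|\phi\|_h$.
Together with \eqref{eq:expansion} and \eqref{eq:hnorm}, this gives
\begin{equation}\label{eq:signs}
\sum_{j\in J}\bigl|\E[\varepsilon_j\varepsilon_j'f(y+x_j+y')]\bigr|\le\sum_n\min\{12^n,L(6r)^n\}\le2L^\gamma.
\end{equation}
In the last step we used $\min\{a,b\}\le a^{1-\gamma}b^\gamma$.

Let $y^{(j)}$ be the vector $y+y'$ with its $j$-th coordinate replaced by zero, and put $\varphi_j(t)=\E f(y^{(j)}+te_j)$.
The function $\varphi_j$ is even, and
\[\varphi_j(t+2s)-2\varphi_j(t)+\varphi_j(t-2s)=4\,\E[\varepsilon_j\varepsilon_j'f(y+te_j+y')].\]
The points $x_j$ in \eqref{eq:signs} can be chosen independently of each other.
So there is $j\in J$ for which this second difference has absolute value at most $8L^{\gamma-1}$ for all $|t|\le t_0$.
By evenness, $|\varphi_j(2s)-\varphi_j(0)|\le4L^{\gamma-1}$.
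Summing twice over $N$ steps of length $2s$, we obtain
\[|\varphi_j(t_0)-\varphi_j(0)|\le4N^2L^{\gamma-1}\le4N^{2-q(1-\gamma)}.\]
The right-hand side tends to zero as $N\to\infty$, and so does the bound $2sL^{1/p}$ for $\|y^{(j)}\|_p$.
By \eqref{eq:unif}, the infimum of $f(t_0e_j)$ over any infinite set of indices equals $f(0)=1$.
Hence $f(t_0e_j)\to1$.

\emph{Step 3: conclusion.}
By Lemma \ref{lem:gap}(3), there are lifts $\theta_j$ of $\kappa(t_0e_j)$ with $\|\theta_j(a)-a\|_2\to0$ for $a\in F$.
The powers $\theta_j^{1/t_0}$ have the same property, and they lift $\kappa(e_j)$.
Since $F$ was arbitrary, $\kappa(e_j)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
In view of Propositions \ref{prop:p2} and \ref{prop:p3}, only (2)$\Longrightarrow$(3) remains.
Suppose that $p>2$ and that $\kappa$ realizes $[c_p]$ on a full factor $M$.
By Lemma \ref{lem:finite}, we may assume that $M$ is of type $\II_1$.
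Let $x_1^n,x_2^n,x_3^n$ be the standard basis of the $n$-th copy of $\R^3$.
By Theorem \ref{thm:lp}, the elements $\kappa(x_i^n)$ have lifts $\theta_i^n$ that tend to $\id$.
Their commutators are inner and tend to $\id$.
By fullness, the unitaries in Lemma \ref{lem:hexagon} can therefore be chosen so that $w_{ij}^n\to1$.
That lemma gives $\Omega_{c_p}(x_1^n,x_2^n,x_3^n)\to1$.
But this number equals $e^{6i}\ne1$ for every $n$.
\end{proof}

\section{A class that is never realized}\label{sec:never}

Let $I$ be a set.
Call a function on $I^3$ \emph{tracial} if it has the form
\[(i,j,k)\mapsto\tau(U_{ij}V_{ik}W_{jk})\]
for some unitaries $U_{ij},V_{ik},W_{jk}$ in a $\II_1$ factor.
Tensor products and conjugate algebras show that tracial functions are closed under products and complex conjugation.
Every $\T$-valued function of only two of the three variables is tracial.

For $d\ge1$, let $I_d$ be the field with $2^d$ elements.
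Put $\varepsilon_{ijk}=(-1)^{\operatorname{tr}(ijk)}$ for $i,j,k\in I_d$, where $\operatorname{tr}$ is the trace to the prime field.
The next lemma is an operator-valued version of the discrepancy estimates of Babai, Nisan and Szegedy \cite{BNS92}.
The symbol $\E$ now denotes uniform averages.

\begin{lem}\label{lem:box}
If $\phi$ is a tracial function on $I_d^3$, then $|\E_{i,j,k}\,\varepsilon_{ijk}\phi(i,j,k)|^2\le2^{-d}+2^{-d/2}$.
\end{lem}
\begin{proof}
By the Cauchy--Schwarz inequality, the left-hand side is at most
\[\E_{i,j}\|\E_k\,\varepsilon_{ijk}V_{ik}W_{jk}\|_2^2=\E_{k,l}\,\E_{i,j}\,\varepsilon_{ijk}\varepsilon_{ijl}\,\tau\bigl((V_{il}^*V_{ik})(W_{jk}W_{jl}^*)\bigr).\]
The terms with $k=l$ contribute $2^{-d}$.
For $k\ne l$, the matrix $(\varepsilon_{ijk}\varepsilon_{ijl})_{i,j}$ has orthogonal rows, so its norm is $2^{d/2}$.
The trace is the inner product of a unit vector depending on $i$ with a unit vector depending on $j$.
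Hence the average over $i,j$ has absolute value at most $2^{d/2}2^{-d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainD}]
Let $E=\ell^1(\bigsqcup_dI_d)$, and define a trilinear form of norm one on $E$ by
\[b(x,y,z)=\sum_d\sum_{i,j,k\in I_d}\varepsilon_{ijk}x_iy_jz_k.\]
On $G=E\oplus E\oplus E\cong\ell^1$, put $\omega(g,g',g'')=b(g_1,g_2',g_3'')$ and $c=\exp(i\omega)$.
From now on $x,y,z$ denote elements of the first, second and third summand of $G$, respectively.
Then $\Omega_c(x,y,z)=\exp(ib(x,y,z))$.

Suppose that $[c]$ is realized.
By Lemma \ref{lem:finite}, it is realized on a $\II_1$ factor $M$, say by $(\alpha,u)$.
Put $w_{g,h}=u_{g,h}u_{h,g}^*$ and
\[B(x,y,z)=w_{x,y}\,\alpha_y(w_{x,z})\,w_{y,z},\qquad B'(x,y,z)=\alpha_x(w_{y,z})\,w_{x,z}\,\alpha_z(w_{x,y}).\]
Lemma \ref{lem:hexagon} says that $B'=\exp(ib)B$.
Since $\alpha_x\alpha_z=\Ad(w_{x,z})\alpha_z\alpha_x$, we can also write
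\[B'=\alpha_x\alpha_z\bigl(\alpha_z^{-1}(w_{y,z})\,\alpha_x^{-1}(w_{x,y})\bigr)\,w_{x,z}.\]
For every $a\in\U(M)$, it follows that
\begin{align*}
\tau(aB)&=\tau\bigl(\alpha_y^{-1}(aw_{x,y})\cdot w_{x,z}\cdot\alpha_y^{-1}(w_{y,z})\bigr),\\
\tau(aB')&=\tau\bigl(\alpha_x^{-1}(w_{x,y})\cdot(\alpha_x\alpha_z)^{-1}(w_{x,z}a)\cdot\alpha_z^{-1}(w_{y,z})\bigr).
\end{align*}
Both are tracial functions on $E^3$. Hence so is
\[\psi=\tau(aB')\,\overline{\tau(aB)}=|\tau(aB)|^2\exp(ib).\]

As $a$ runs through a countable dense subset of $\U(M)$, the Borel sets $S_a=\{|\tau(aB)|>1/2\}$ cover $E^3$.
By the Baire category theorem, we can fix $a$ such that $S_a$ is comeager in a product of three open balls of some radius $2t\le1$.
A countable union of translates of a meager set is meager.
So the product of the three concentric balls of radius $t$ contains a point $(x,y,z)$ such that
\[(x+te_i,\,y+te_j,\,z+te_k)\in S_a\qquad\text{for all $d$ and all }i,j,k\in I_d.\]
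At these points, $b$ equals $t^3\varepsilon_{ijk}$ plus terms that each depend on at most two of $i,j,k$.
Dividing $\psi$ by the exponentials of those terms, we obtain a tracial function $\phi_d$ on $I_d^3$.
Its value at $(i,j,k)$ has modulus greater than $1/4$ and argument $t^3\varepsilon_{ijk}$. Therefore
\[\operatorname{Im}\E_{i,j,k}\,\varepsilon_{ijk}\phi_d(i,j,k)\ge\tfrac14\sin(t^3)>0\]
for every $d$. This contradicts Lemma \ref{lem:box} when $d$ is large.
\end{proof}

\end{document}
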